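\documentclass[a4paper,11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{indentfirst}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathbb H_{n,p}^{(r)}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\Er}{E_r}
\newcommand{\sub}{\operatorname{sub}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\Sout}{S^{\mathrm{out}}}
\newcommand{\Sin}{S^{\mathrm{in}}}
\newcommand{\near}[1]{\lfloor #1\rceil}

\title{Induced-Count Discrepancy at Every Order and Density}
\author{Claude}
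\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u_k^{(r)}(n,p)$ be the minimum, over $n$-vertex $r$-uniform hypergraphs, of the largest deviation of an induced $k$-vertex count from its expectation in the binomial random $r$-graph with edge probability $p$. We determine its order for all fixed $k\ge r\ge2$, uniformly in $0<p<1$. Let $D_j(n,p)$ be the largest distance from an expected induced count of order $j$ to the integers. The order is $\max_{r\le j\le\min\{k,2r-1\}}D_j(n,p)n^{k-j}$, with the additional term $p(1-p)n^{k-r}$ when $k\ge2r$. One hypergraph attains this bound for all $k$ simultaneously. In particular, for large $n$, the induced counts of order less than $2r$ can all equal their expectations whenever these are integers. The construction switches gadgets inside a random hypergraph that is invariant under a cyclic group.
\end{abstract}

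\section{Introduction}

Can one hypergraph have exactly the induced counts that a random hypergraph has on average, and if not, how near can it come? Two obstructions are known. Counts are integers, and the edge count of a fixed hypergraph has no variance. We show that, up to constant factors, there is no other obstruction at any order or any density.

An $r$-graph is an $r$-uniform hypergraph, and $v(H)$ and $e(H)$ are its numbers of vertices and edges. The random $r$-graph $\HH$ on $[n]=\{1,\ldots,n\}$ contains each $r$-set independently with probability $p$. Write $N(F,H)$ for the number of induced copies of $F$ in $H$, and put
\[
u_k^{(r)}(H,p)=\max_{v(F)=k}\bigl|N(F,H)-\E N(F,\HH)\bigr|,\qquad
u_k^{(r)}(n,p)=\min_{v(H)=n}u_k^{(r)}(H,p).
\]
Let $\near x$ be an integer nearest to $x$, and let $\|x\|=|x-\near x|$. For $j\ge r$ define
\[
D_j(n,p)=\max_{v(F)=j}\bigl\|\E N(F,\HH)\bigr\|,
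\]
so that $D_r(n,p)=\|p\binom nr\|$. The density $p$ may depend on $n$.

Graphs with $u_3^{(2)}(H,p)=0$ are called proportional. Janson and Kratochv\'il~\cite{JK} constructed infinitely many for $p=1/2$, and Janson and Spencer~\cite{JS} and K\"arrman~\cite{Ka} did so for every rational $p$. Naves, Pikhurko and Scott~\cite{NPS} began the quantitative study for graphs, and Yu~\cite{Yu} extended their result to hypergraphs.

\begin{theorem}[Naves, Pikhurko and Scott~\cite{NPS}; Yu~\cite{Yu}]\label{thm:known}
Fix $k\ge2r$ and $\varepsilon>0$, and put $A_r=\bigl(\binom{2r-2}r-1\bigr)/\lfloor r/2\rfloor$. Suppose that $r=2$ and $p(1-p)n^{1/2}\to\infty$, or that $r\ge3$ and $p(1-p)n^{1/A_r}\ge\varepsilon$. Then
\begin{equation}\label{eq:known}
u_k^{(r)}(n,p)=\Theta\bigl(\max\{D_r(n,p),p(1-p)\}\,n^{k-r}\bigr).
\end{equation}
\end{theorem}

Here $A_3=3$, and $A_r$ grows exponentially with $r$. For $r<k<2r$, these papers give the order only when $D_r(n,p)=\Omega(p(1-p))$. The joint local limit theorem of Sah, Sawhney and Zhu~\cite{SSZ} yields graphs with prescribed connected subgraph counts when $p$ is bounded away from $0$ and $1$, and so covers $r=2$, $k=3$ in that range. For other notions of discrepancy in graphs and hypergraphs, see~\cite{ES,BS}.

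The correct scale in general is
\[
\rho_k=\rho_k(n,p)=\max_{r\le j\le\min\{k,2r-1\}}D_j(n,p)\,n^{k-j}
+\mathbf 1_{\{k\ge2r\}}\,p(1-p)\,n^{k-r}.
\]
The lower bound follows from the arguments of~\cite{NPS,Yu}, with integrality applied at each order.

\begin{theorem}\label{thm:lower}
For $k\ge r\ge2$ there is $c_{r,k}>0$ such that $u_k^{(r)}(n,p)\ge c_{r,k}\rho_k(n,p)$ for all $n\ge k$ and $0<p<1$.
\end{theorem}

Our main result is a matching upper bound with no condition on the density.

\begin{theorem}\label{thm:upper}
Fix $r\ge2$. There are $n_0=n_0(r)$ and constants $C_{r,k}$, $k\ge r$, with the following property. For every $n\ge n_0$ and every $0<p<1$, some $n$-vertex $r$-graph $H$ satisfies $|e(H)-p\binom nr|=D_r(n,p)$ and
\[
u_k^{(r)}(H,p)\le C_{r,k}\,\rho_k(n,p)\qquad\text{for all }r\le k\le n.
\]
\end{theorem}

\begin{corollary}\label{cor:main}
Fix $k\ge r\ge2$. For large $n$ and all $0<p<1$, we have $u_k^{(r)}(n,p)=\Theta_{r,k}(\rho_k(n,p))$. In particular:
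\begin{enumerate}
\item[(i)] If $k\ge2r$ and $\varepsilon>0$ is fixed, then~\eqref{eq:known} holds whenever $p(1-p)n\ge\varepsilon$. Here $\varepsilon$ cannot be replaced by any function tending to zero.
\item[(ii)] If $k<2r$ and $n$ is large, then $u_k^{(r)}(n,p)=0$ if and only if all expected induced counts of orders $r,\ldots,k$ are integers. For each rational $p$, this happens for infinitely many $n$.
\end{enumerate}
\end{corollary}

As in~\cite{JS,NPS,Yu}, we work with centered statistics and correct a random hypergraph by switching edges. The switches in~\cite{NPS,Yu} have effects that are known only approximately. We make them exact by taking the random hypergraph to be invariant under a cyclic group. The translates of a gadget then have isomorphic surroundings, and an alternating sum over them changes one statistic by a known integer while fixing all earlier ones. The gadgets have about $\sqrt n$ vertices and density $\sqrt p$, so their subhypergraph counts are on the scale of the standard deviations. Alternating sums of this kind also underlie the decoupling method of Berkowitz~\cite{Be}, used in~\cite{SS,SSZ} to bound characteristic functions. Our central limit theorem is a version, for the invariant model, of results of Janson~\cite{Ja} for graphs; see also de Jong~\cite{dJ} for hypergraphs. We prove it by the usual method of moments.

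Theorem~\ref{thm:lower} is proved in Section~\ref{sec:lower}. Section~\ref{sec:upper} contains the construction and the proofs of Theorem~\ref{thm:upper} and Corollary~\ref{cor:main}.

\section{Lower bounds}\label{sec:lower}

We first replace induced counts by two equivalent families of statistics. A \emph{type} is an isomorphism class of $r$-graphs with at least one edge and no isolated vertex. Let $\cF_k$ be the set of types with at most $k$ vertices. Write $\Er$ for one edge and $2\Er$ for two disjoint edges. Unless a host is named, a \emph{copy} of a type is a copy in the complete $r$-graph on $[n]$.

Let $\sub(J,H)$ count the copies of $J$ in $H$, induced or not, and let $\mu_J=\E\sub(J,\HH)$. Put $X_e=\mathbf 1_{\{e\in H\}}-p$, and define
\[
S(J,H)=\sum_{\text{copies }J_1\text{ of }J}\ \prod_{e\in E(J_1)}X_e,\qquad
\err(J,H)=\min\bigl\{|\sub(J,H)-\mu_J|,\ |S(J,H)|\bigr\}.
\]

\begin{lemma}\label{lem:norms}
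Let $v(H)=n\ge k\ge r$. The quantity $u_k^{(r)}(H,p)$ and the maxima over $J\in\cF_k$ of
\[
n^{k-v(J)}|\sub(J,H)-\mu_J|,\qquad n^{k-v(J)}|S(J,H)|,\qquad n^{k-v(J)}\err(J,H)
\]
agree up to factors depending only on $r$ and $k$. Also $\|\mu_J\|=O_J(D_{v(J)}(n,p))$.
\end{lemma}

\begin{proof}
Writing each edge indicator as $p+X_e$ gives
\begin{equation}\label{eq:expansion}
\sub(J,H)-\mu_J=S(J,H)+\sum_{J'\subsetneq J}b_{J',J}\,S(J',H),\qquad b_{J',J}=O_J\bigl(n^{v(J)-v(J')}\bigr),
\end{equation}
where $J'$ ranges over the types properly contained in $J$. Induction on $e(J)$ shows that the three maxima are comparable. Double counting gives
\[
\binom{n-v(J)}{k-v(J)}\sub(J,H)=\sum_{v(F)=k}\sub(J,F)N(F,H).
\]
Conversely, inclusion--exclusion over the nonedges of $F$ writes $N(F,H)$ as a bounded linear combination of $\binom nk$ and these left-hand sides. Both identities also hold in expectation, so $u_k^{(r)}(H,p)$ is comparable to the first maximum. The last assertion follows from the displayed identity with $k=v(J)$.
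\end{proof}

Since $X_e^2=p(1-p)+(1-2p)X_e$, every $H$ satisfies
\begin{equation}\label{eq:square}
S(\Er,H)^2=p(1-p)\binom nr+(1-2p)S(\Er,H)+2\sum_{e(J)=2}S(J,H).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Clearly $u_j^{(r)}(H,p)\ge D_j(n,p)$. For $j\le k$, Lemma~\ref{lem:norms} gives $u_k^{(r)}(H,p)=\Omega(n^{k-j}u_j^{(r)}(H,p))$. Now let $k\ge2r$ and write $u_k^{(r)}(H,p)=\eta\,p(1-p)n^{k-r}$. Then $|S(J,H)|=O(\eta\,p(1-p)n^{v(J)-r})$ for $J\in\cF_k$. By~\eqref{eq:square}, $\binom nr=O((\eta+\eta^2)n^r)$, so $\eta=\Omega(1)$.
\end{proof}

\section{Upper bound for uniform hypergraphs}\label{sec:upper}

Complementation exchanges $p$ and $1-p$ and preserves each $\rho_k$, so we assume $p\le1/2$. We repeatedly use two facts: $n\rho_j\le\rho_{j+1}$, and any two edges of a type in $\cF_{2r-1}$ intersect. The theorem reduces to the following statement.

\begin{proposition}\label{prop:main}
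There is $C=C(r)$ with the following property. Fix $h\ge2r$. Let $n$ run through an infinite set on which $p\le1/2$ and $\log(1/p)/\log n\to\alpha\in[0,\infty]$. Then, for all large $n$ in this set, some $r$-graph $H$ on $[n]$ satisfies $|S(\Er,H)|\le1/2$ and
\begin{equation}\label{eq:target}
\err(J,H)\le C\rho_{v(J)}\qquad(J\in\cF_h).
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:upper}, assuming Proposition~\ref{prop:main}]
For each $h$ there is $n_h$ such that the conclusion of the proposition holds for all $n\ge n_h$ and $p\le1/2$. Otherwise, a sequence of counterexamples would have a subsequence on which $\log(1/p)/\log n$ converges in $[0,\infty]$. Take $n_h$ strictly increasing in $h$. Given $n\ge n_{2r}$, choose $H$ for the largest $h$ with $n_h\le n$.

The edge count of $H$ is an integer nearest to $p\binom nr$. For $k\le h$, the required bound follows from Lemma~\ref{lem:norms}. For $k>h$, we have $n<n_k$. Since $e(H)\le2p\binom nr$, both $\sub(J,H)$ and $\mu_J$ are $O_J(pn^{v(J)})$. Hence $u_k^{(r)}(H,p)=O_{r,k}(pn^k)=O_{r,k}(pn^{k-r})$.
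\end{proof}

We now prove the proposition. Constants in $O$, $\Omega$ and $\Theta$ depend only on $r$ and any subscripts. Terms $o(1)$, and the meaning of ``large $n$'', may also depend on $h$ and on the sequence.

\subsection{Rich and minimal types}\label{subsec:types}

The type $2\Er$ needs no separate control. Suppose that $|S(\Er,H)|\le1/2$ and that~\eqref{eq:target} holds on $\cF_{2r-1}$. Then $|S(J,H)|=O(\rho_{v(J)})$ on $\cF_{2r-1}$ by Lemma~\ref{lem:norms}, and~\eqref{eq:square} gives $|S(2\Er,H)|=O(\rho_{2r})$. Every other type with at least $2r$ vertices has at least three edges.

If $\alpha\ge r$, let $H$ be a matching with $\near{\mu_{\Er}}\le n^{o(1)}$ edges. If $H$ is empty, then $\mu_J\le pn^{v(J)}=O(D_r(n,p)n^{v(J)-r})$ for all $J$, and we are done. Otherwise $pn^r\ge1/2$. A type with $r<v(J)<2r$ has $\sub(J,H)=0$ and $\mu_J=o(1)$, so its error is at most $\|\mu_J\|$. If $v(J)\ge2r$ and $e(J)\ge3$, then $\mu_J\le p^3n^{v(J)}\le pn^{v(J)-r}$. Moreover, $\sub(J,H)=0$ unless $J$ is a matching, in which case $\sub(J,H)\le n^{o(1)}\le pn^{v(J)-r}$. This settles the case $\alpha\ge r$, and from now on $\alpha<r$.

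We regard a hypergraph as the set of its vertices and edges, and allow subhypergraphs to have isolated vertices. For any set $A$ consisting of $v(A)$ vertices and $e(A)$ edges, put
\[
\psi(A)=n^{v(A)}p^{e(A)},\qquad\text{and put}\quad\sigma_J=\psi(J)^{1/2}\ \text{ for a type }J.
\]
Call a type $J$ \emph{rich} if $v(A)>\alpha e(A)$ for every nonempty subhypergraph $A\subseteq J$. Let $\cR$ be the set of rich types in $\cF_{2r-1}$; it contains $\Er$. Let $\cM$ be the set of inclusion-minimal types in $\cF_{2r-1}\setminus\cR$. Each $M\in\cM$ has $\psi(M)\le n^{o(1)}$, and we put
\[
a_M=\near{\mu_M}\le n^{o(1)}.
\]
There is $0<\kappa\le1$, depending on $\alpha$, such that
\begin{equation}\label{eq:rich}
\psi(A)\ge n^\kappa
\end{equation}
whenever $A$ is a nonempty subhypergraph of a rich type in $\cF_{2r}$, or a nonempty proper subhypergraph of a member of $\cM$.

Our hypergraph will have $|S(J,H)|\le1/2$ for $J\in\cR$, and exactly $a_M$ copies of each $M\in\cM$. Types that properly contain a member of $\cM$ will need further work only when that member is complete.

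\subsection{Gadgets and the reserve}\label{subsec:gadgets}

Let $J\in\cR$. A \emph{$J$-gadget} is an $r$-graph $F$ with vertex parts $V_x$, $x\in V(J)$, and edge classes $F_f$, $f\in E(J)$, such that each edge in $F_f$ has one vertex in each $V_x$ with $x\in f$. A \emph{transversal} is a choice of one vertex from each part that spans an edge of every class. Let $\lambda(F)$ be the number of transversals.

\begin{lemma}\label{lem:gadgets}
For each $J\in\cR$ there is a list of $O(\log n)$ $J$-gadgets $F$, with weights $\beta(F)>0$ of sum $O(1)$, such that:
\begin{enumerate}
\item[(i)] for each integer $t\ge1$, every integer in $[0,t\sigma_J]$ is a sum of values $\lambda(F)$ in which each entry of the list is used at most $t$ times;
\item[(ii)] no $F$ contains a member of $\cM$;
\item[(iii)] every nonempty $r$-graph $A$ has $O_A(\beta(F)\psi(A)^{1/2})$ embeddings into $F$.
\end{enumerate}
\end{lemma}

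\begin{proof}
Put $\beta_0=n^{-\kappa/(8r)}$ and let $\beta_0\le\beta\le1$. Take parts of size $\lceil\beta\sqrt n\rceil$ and include each permitted edge independently with probability $\sqrt p$. The expected number $\nu$ of transversals is at least $\beta^{v(J)}\sigma_J$. By~\eqref{eq:rich}, the variance is
\[
O\Bigl(\nu^2\max_{\varnothing\ne A\subseteq J}\beta^{-v(A)}\psi(A)^{-1/2}\Bigr)=o(\nu^2).
\]
For $M\in\cM$, the expected number of transversals sharing an edge with a copy of $M$ in the gadget is $O(\nu\max_A(\psi(M)/\psi(A))^{1/2})=o(\nu)$. Here the intersection $A$ is a nonempty subhypergraph of $J$. Delete all edges in such copies of $M$. With probability $1-o(1)$, at least $\beta^{v(J)}\sigma_J/2$ transversals remain. Markov's inequality, with failure probabilities summable over $A$, gives~(iii) with weight $\beta$ with probability at least $1/2$. Fix a gadget with both properties.

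For each $i\ge0$ with $2^{i+2}\le\sigma_J$, apply this with $\beta=\max\{\beta_0,(2^{i+2}/\sigma_J)^{1/v(J)}\}$. Choose a minimal vertex subset containing more than $2^i$ transversals. It has at least two vertices in some part. Split that part into two nonempty pieces and keep the piece that meets more transversals. By minimality, the resulting gadget satisfies $2^{i-1}<\lambda(F)\le2^i$. Enter it in the list $16$ times, with weight $\beta$.

The weights have sum $O(1+\beta_0\log n)=O(1)$. Each value $\lambda(F)$ is at most one more than the sum of the preceding values, and their total exceeds $\sigma_J$. This proves~(i).
\end{proof}

We say that we are in the \emph{clique case} if $\cM$ contains a complete $r$-graph $K$ with $s=v(K)\le2r-2$ and $a=a_K\ge1$. The rest of this subsection concerns only that case. We have $s>r$ and $\alpha=s/\binom sr\le1$, so $K$ is unique. Also $a=\Theta(\psi(K))$, $ap=o(1)$, and
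\begin{equation}\label{eq:np}
np\ge np^{1/\alpha}=\psi(K)^{1/s}=\Omega(1).
\end{equation}

For $1\le j\le2r-1-s$, a \emph{pattern of order $j$} is a set $\Lambda$ of $r$-subsets of $V(K)\sqcup[j]$ which covers $[j]$ and has no member inside $V(K)$. Patterns are taken up to permutations of $V(K)$ and of $[j]$. Let $\cP$ consist of the patterns of order one and, if $s\le2r-3$, the one-edge pattern $\Lambda_*$ of order two.

Fix disjoint copies $K_1,\ldots,K_a$ of $K$. For an $r$-graph $H$ and a pattern $\Lambda$ of order one, let $y_\Lambda$ count the pairs $(i,x)$, with $x\notin V(K_i)$, for which the edges of $H$ through $x$ inside $V(K_i)\cup\{x\}$ form exactly $\Lambda$. Let $y_{\Lambda_*}$ count the pairs $(i,e)$ with $e\in H$ and $|e\setminus V(K_i)|=2$. Write $m_\Lambda$ for the expectation of $y_\Lambda$ when $H=\HH$. Thus $m_{\Lambda_*}=\Theta(an^2p)$, and $m_\Lambda=\Theta(anp^{|\Lambda|})$ at order one. The latter is $\Omega(1)$ if $|\Lambda|\le1/\alpha$, and is $o(1)$ otherwise.

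We attach a \emph{reserve} to $K_1$, using a constant $C_0=C_0(r)$ chosen in Lemma~\ref{lem:cliques}. For each $\Lambda$ of order one with $|\Lambda|\le1/\alpha$, take $\lceil C_0\sqrt{m_\Lambda}\rceil$ new vertices and join each to $K_1$ in the pattern $\Lambda$. The edges at one such vertex form a \emph{$\Lambda$-item}.

If $\Lambda_*\in\cP$, also take a graph on $\lceil\sqrt n\rceil$ new vertices with at least $C_0\sqrt{m_{\Lambda_*}}$ edges and $O_A(n^{v(A)/2}(ap)^{e(A)/2})$ copies of every graph $A$. A random graph with edge probability a suitable constant times $\sqrt{ap}$ has these properties with positive probability. Extend each of its edges by a fixed $(r-2)$-subset of $V(K_1)$, and call the resulting $r$-set a \emph{$\Lambda_*$-item}.

The number of ways to choose $j$ of the new vertices, and $i$ reserve edges lying inside these vertices and $V(K_1)$, is
\begin{equation}\label{eq:reserve}
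O_{i,j}\bigl(n^{j/2}(ap)^{i/2}\bigr).
\end{equation}
Indeed, there are $O(\sqrt n)$ new vertices, and for $i\ge1$ there are $O(\sqrt{anp^i})$ items of order one with at least $i$ edges.

\subsection{The symmetric model}\label{subsec:model}

Fix a prime $L>2^{\binom{2r}r}$. Let the cyclic group $\Gamma$ of order $L$ act on $[n]$ with fewer than $L$ fixed points. An $r$-set has an orbit of size $L$ unless all its vertices are fixed. Images under $\Gamma$ are called \emph{translates}.

Let $t_J$, $J\in\cR$, be positive integers bounded in terms of $r$; they are chosen in Section~\ref{subsec:construction}. Form $P_0$ by taking the vertex-disjoint union of $t_J$ copies of the list of $J$-gadgets for each $J\in\cR$, and $a_M$ \emph{planted} copies of each $M\in\cM$. In the clique case, the planted copies of $K$ are $K_1,\ldots,K_a$, and we add the reserve. Then $P_0$ has $O(\sqrt n)$ vertices. Place them in distinct nontrivial orbits, and let $P$ be the union of the translates of $P_0$.

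Let $R$ consist of the fixed points and the orbits of the planted vertices. Let $W$ consist of $R$ and the orbits of the reserve vertices. Thus $|R|\le n^{o(1)}$ and $|W|=O(\sqrt n)$. The translates of the vertex set of a gadget are its \emph{sheets}. The sheets and $W$ are the \emph{blocks}, and $B$ is the union of the complete $r$-graphs on the blocks. We also write $R$ for the complete $r$-graph on $R$. Form a random $r$-graph $G$ by including each orbit of $r$-sets outside $B$ independently with probability $p$.

The edges inside blocks are chosen deterministically. For a $J$-gadget $F$ and $I\subseteq E(J)$, put $F_I=\bigcup_{f\in I}F_f$. Fix $2^{e(J)-1}$ of its sheets. When $F$ is \emph{off}, these sheets carry translates of the $F_I$ with $e(J)-|I|$ odd, one on each. When $F$ is \emph{on}, they carry those with $e(J)-|I|$ even. Its other sheets are empty.

A \emph{state} $Q\subseteq P$ consists of the planted edges, an on or off position for each gadget, and an initial segment of the $\Lambda$-items for each $\Lambda$, in some fixed order. There are $n^{O(1)}$ states. Let $Z$ be the set of edges lying in those copies of members of $\cM$ in $G$ that avoid $V(B)$. Put
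\[
G_Q=G\cup Q,\qquad H_Q=G_Q\setminus Z.
\]

\begin{lemma}\label{lem:switch}
Switching a $J$-gadget $F$ from off to on increases $S(J,H_Q)$ by exactly $\lambda(F)$. It does not change $S(J',H_Q)$ for any other $J'\in\cF_{2r-1}$ with $(e(J'),v(J'))\le(e(J),v(J))$ in lexicographic order.
\end{lemma}

\begin{proof}
If a copy of $J'\in\cF_{2r-1}$ has an edge inside a sheet, then all its edges meet that sheet. Hence it has no edge in another block and none in $Z$. Let $\phi(I)$ be the total contribution of these copies to $S(J',H_Q)$ when the sheet carries $F_I$. Since $G$ is invariant, $\phi$ is the same function for all sheets of $F$. The switch therefore changes $S(J',H_Q)$ by
\[
\sum_{I\subseteq E(J)}(-1)^{e(J)-|I|}\phi(I).
\]
Every copy that misses some class $F_f$ cancels in this sum. So the change is zero if $e(J')<e(J)$. If $e(J')=e(J)$, a surviving copy has exactly one edge in each class and contributes $1$. It meets every part of $F$, so $v(J')\ge v(J)$. Equality holds exactly when the copy is a transversal, and then $J'=J$.
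\end{proof}

For a connected rich type $J\in\cF_{2r}$, we single out two parts of $S(J,G_Q)$. Let $\Sout(J)$ be the contribution of the copies avoiding $V(B)$. Let $\Sin(J,Q)$ be the contribution of the copies that are contained in $B$ and avoid $R$. The first does not depend on $Q$, and the second is deterministic.

Each copy counted in $\Sin$ lies in one block. Inside a sheet of $F$ we have $|X_e|\le\mathbf 1_{\{e\in P\}}+p$. Expanding the product and using Lemma~\ref{lem:gadgets}(iii), the sheet contributes $O(\beta(F)\sigma_J)$. The set $W\setminus R$ contains no edge of $P$, so it contributes $O(|W|^{v(J)}p^{e(J)})=O(\sigma_J)$, independently of $Q$. Consequently,
\begin{equation}\label{eq:inside}
\Sin(J,Q)=O(\sigma_J).
\end{equation}
Moreover, switching any gadgets from one copy of a list changes $\Sin(J,Q)$ by at most $C_1\sigma_J$, where $C_1=C_1(r)$ does not depend on the integers $t_{J'}$.

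\subsection{Moment estimates}\label{subsec:moments}

Consider a tuple $(J_1,\ldots,J_\ell)$ of copies of fixed types, with $\ell$ fixed. Call it \emph{admissible} if no orbit of $r$-sets outside $B$ occurs exactly once among their edges, counted with multiplicity. Its \emph{weight} is $p^b$, where $b$ is the number of orbits that occur and lie neither in $P$ nor in $R$. For every state $Q$, the expectation
\[
\E\prod_{i=1}^\ell\prod_{e\in E(J_i)}\bigl(\mathbf 1_{\{e\in G_Q\}}-p\bigr)
\]
vanishes unless the tuple is admissible, and its absolute value is at most the weight.

Extend the tuple to a list $J_1,\ldots,J_{\ell L}$ of all its translates, with repetitions, in a fixed order. Let $U$ be their union. Define $A_i$ to be the set of vertices and edges $x$ of $J_i$ such that
\[
\mathbf 1_{\{x\in R\}}+\mathbf 1_{\{x\in B\}}+\bigl|\{j<i:x\in J_j\}\bigr|\ge2.
\]
The left side for a vertex is at least that for any edge containing it, so $A_i$ is a subhypergraph of $J_i$. The \emph{shape} of the tuple is the isomorphism type of $U$ together with the action of $\Gamma$, the listed copies, and the intersections of $U$ with $P_0$, $R$ and $B$. The number of shapes is bounded in terms of $\ell$ and the types.

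\begin{lemma}\label{lem:count}
The admissible tuples of a given shape have total weight at most
\[
n^{o(1)}\prod_{i=1}^{\ell L}\left(\frac{\psi(J_i)}{\psi(A_i)}\right)^{1/(2L)}.
\]
\end{lemma}

\begin{proof}
The vertices of $U$ in $R$ can be chosen in $n^{o(1)}$ ways. Apply Lemma~\ref{lem:gadgets}(iii) to each component of $U\cap P_0$ lying in a gadget, and~\eqref{eq:reserve} to the part in the reserve. As there are $O(\log n)$ gadgets and $a\le n^{o(1)}$, the remaining vertices of $U\cap P_0$ can be chosen in at most $n^{o(1)}\psi((U\cap P_0)\setminus R)^{1/2}$ ways. These choices determine all vertices of $U\cap B$. Each other vertex orbit has at most $n$ choices.

An edge orbit outside $B$ contributes $p$ to the weight. An edge orbit in $B\setminus(P\cup R)$ contributes $p\le p^{1/2}$. All orbits in $U\setminus R$ have size $L$, so the total weight is at most
\[
n^{o(1)}\,\psi\bigl((U\cap B)\setminus R\bigr)^{1/(2L)}\,\psi(U\setminus B)^{1/L}.
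\]
By admissibility, each edge of $U\setminus B$ lies in at least two listed copies. So does each vertex of $U\setminus B$, since it lies in such an edge. An element of $U$ therefore belongs to exactly two, one or none of the sets $J_i\setminus A_i$ according as it lies outside $B$, in $B\setminus R$, or in $R$. Hence
\[
\prod_i\frac{\psi(J_i)}{\psi(A_i)}=\psi(U\setminus B)^2\,\psi\bigl((U\cap B)\setminus R\bigr),
\]
which proves the lemma.
\end{proof}

\begin{lemma}\label{lem:typical}
With probability $1-o(1)$, the following hold for all states $Q$.
\begin{enumerate}
\item[(a)] The only copies of members of $\cM$ in $H_Q$ are the planted ones.
\item[(b)] If $J\in\cF_{2r}$ is connected and rich, then $S(J,H_Q)=\Sout(J)+\Sin(J,Q)+o(\sigma_J)$.
\item[(c)] Let $J\in\cF_h$ have $v(J)\ge2r$ and $e(J)\ge3$. If $v(J)>2r$ or $\alpha>0$, then $|S(J,H_Q)|\le pn^{v(J)-r}$.
\end{enumerate}
\end{lemma}

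\begin{proof}
Let $M'$ be a copy of $M\in\cM$. The pair $(M',M')$ is admissible, and its weight is at least the probability that $M'\subseteq G\cup P$. Each ratio $\psi(J_i)/\psi(A_i)$ in Lemma~\ref{lem:count} is at most $n^{o(1)}$. By~\eqref{eq:rich}, it is at most $n^{-\kappa+o(1)}$ if $A_i$ is nonempty and proper. Here $A_1=M'\cap R$ and $A_2=M'\cap B$. So, with probability $1-o(1)$, we have $|Z|\le n^{o(1)}$, and every copy of $M$ in $G\cup P$ is contained in each of $R$ and $B$ that it meets.

A copy in $G_Q$ that avoids $V(B)$ is destroyed by deleting $Z$. A copy in $B$ that avoids $R$ would lie in a sheet, contrary to Lemma~\ref{lem:gadgets}(ii). A copy in $R$ lies in a single planted copy, and equals it by minimality. This proves~(a).

For the other parts we use a consequence of Markov's inequality. Suppose that each of polynomially many random variables has $L^\ell$-norm at most $n^{o(1)}x$, for every fixed even $\ell$. Then, with probability $1-o(1)$, all of them have absolute value at most $n^{o(1)}x$.

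First we bound the effect of deleting $Z$. For $J\in\cF_h$,
\[
S(J,H_Q)-S(J,G_Q)=\sum_{\varnothing\ne Y\subseteq Z}(-1)^{|Y|}\partial_Y,\qquad
\partial_Y=\sum_{J_1\supseteq Y}\ \prod_{e\in E(J_1)\setminus Y}X_e,
\]
where $J_1$ ranges over copies of $J$ and $X_e$ refers to $G_Q$. Fix a nonempty set $Y$ of at most $e(J)$ $r$-sets avoiding $V(B)$. Enlarge $R$ by the orbits of the vertices of $Y$, add all $r$-sets inside the enlarged $R$ to $B$, and condition on their status in $G$. The proof of Lemma~\ref{lem:count} is unchanged, and now every $A_i$ contains a translate of $Y$. Hence $\partial_Y$ has $L^\ell$-norm at most $n^{o(1)}\tau_J$, where
\[
\tau_J^2=\max\{\psi(J)/\psi(A):A\subseteq J,\ e(A)\ge1\}\le\max\{1,pn^{v(J)-r}\}.
\]
There are polynomially many pairs $(Y,Q)$, and only $n^{o(1)}$ of the sets $Y$ lie in $Z$. So, with probability $1-o(1)$, all states satisfy
\begin{equation}\label{eq:deletion}
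|S(J,H_Q)-S(J,G_Q)|\le n^{o(1)}\tau_J.
\end{equation}

In~(b) we have $\tau_J\le n^{-\kappa/2}\sigma_J$, so we may replace $H_Q$ by $G_Q$. Since $J$ is connected, a copy counted in neither $\Sout$ nor $\Sin$ either meets $R$ or has an edge outside $B$ that meets $V(B)$. Consider an admissible tuple of such copies, and suppose that $A_i$ is empty. Then $J_i$ avoids $R$, so it has an edge $e\notin B$ with a vertex $x\in V(B)$. It is the first listed copy containing $e$, and the second such copy $J_j$ has $x\in A_j$. Each $j$ arises from at most $e(J)$ indices $i$. Thus at least a proportion $1/(1+e(J))$ of the sets $A_i$ are nonempty. By Lemma~\ref{lem:count} and~\eqref{eq:rich}, the total contribution of these copies has $L^\ell$-norm at most $n^{-\kappa/(2+2e(J))+o(1)}\sigma_J$. This proves~(b).

In~(c), each ratio $\psi(J_i)/\psi(A_i)$ is at most $\sigma_J^2$ if $A_i$ has no edge, and at most $\tau_J^2$ otherwise. With~\eqref{eq:deletion}, this gives $|S(J,H_Q)|\le n^{o(1)}\max\{\sigma_J,\tau_J\}$. Finally,
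\[
\frac{\sigma_J}{pn^{v(J)-r}}\le p^{1/2}n^{r-v(J)/2},\qquad
\frac{\tau_J}{pn^{v(J)-r}}\le(pn^r)^{-1/2}.
\]
Both right-hand sides are at most a fixed negative power of $n$.
\end{proof}

\begin{lemma}\label{lem:clt}
As $J$ ranges over the connected rich types in $\cF_{2r}$, the variables
\[
\Sout(J)\big/\bigl(L\mu_J(1-p)^{e(J)}\bigr)^{1/2}
\]
converge jointly in distribution to independent standard normal variables. The denominators are $\Theta(\sigma_J)$.
\end{lemma}

\begin{proof}
Expand a mixed moment as a sum over admissible tuples avoiding $V(B)$. By Lemma~\ref{lem:count} and~\eqref{eq:rich}, the shapes with some $A_i$ nonempty contribute $o(1)$. In the remaining shapes, every vertex and edge of $U$ lies in exactly two listed copies.

Suppose that $J_i$ and $J_j$ share an edge $e$. An edge of $J_i$ meeting $e$ lies in a second listed copy, and this must be $J_j$. By connectivity, $J_i=J_j$. So the list splits into pairs of equal copies, and different pairs are vertex-disjoint. No copy equals a nontrivial translate of itself, because $L>2r$. The original tuple therefore splits into pairs, each consisting of a copy and one of its $L$ translates, with no other coincidences among vertex orbits.

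A pair of type $J$ contributes the factor $(p(1-p))^{e(J)}$. A proportion $1-o(1)$ of all choices of copies avoid $V(B)$ and have no such coincidences. Summing over the pairings gives the mixed moments of independent standard normal variables, and the method of moments applies.
\end{proof}

\subsection{Planted cliques}\label{subsec:cliques}

Suppose that we are in the clique case. Let $J\in\cF_{2r-1}$ properly contain $K$. Let $Y_J$ count the pairs consisting of a planted clique $K_i$ and a copy of $J$ in $H_Q$ containing it. Let $\nu_J$ be the expected number of copies of $J$ containing a given copy of $K$ in $\HH$, conditional on the presence of that copy. Every edge involved in $Y_J$ meets a planted clique. Hence $Y_J$ depends neither on $Z$ nor on the positions of the gadgets.

\begin{lemma}\label{lem:cliques}
For a suitable $C_0=C_0(r)$, with probability $\Omega(1)$ the items in $Q$ can be chosen so that $Y_J-a\nu_J=O(\rho_{v(J)})$ for all such $J$.
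\end{lemma}

\begin{proof}
For a pattern $\Lambda$, let $T_i(\Lambda)$ be the sum of $\prod_eX_e$ over all placements of $\Lambda$ with $V(K)$ mapped onto $V(K_i)$. Put $T(\Lambda)=\sum_iT_i(\Lambda)$. As in~\eqref{eq:expansion}, $Y_J-a\nu_J$ is a linear combination of the $T(\Lambda)$. A pattern of order $j$ occurs only if $s+j\le v(J)$, and has coefficient $O(n^{v(J)-s-j})$. It therefore suffices to obtain
\begin{equation}\label{eq:rooted-target}
T(\Lambda)=O(n^{j-1}\rho_{s+1})\qquad\text{for each pattern $\Lambda$ of order $j$.}
\end{equation}

We start with two lower bounds on $\rho_{s+1}$. Let $\Lambda$ have order one. In $\HH$, the expected number of pairs consisting of a copy of $K$ and a vertex joined to it exactly in the pattern $\Lambda$ is $m_\Lambda\mu_K/a$. This is a bounded integer combination of expected induced counts of order $s+1$, and it differs from $m_\Lambda$ by at most $nD_s(n,p)$. Hence
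\begin{equation}\label{eq:m-integrality}
\|m_\Lambda\|=O(\rho_{s+1}).
\end{equation}
Since $1/\alpha=\binom sr/s<\binom s{r-1}$, some pattern of order one has $\lfloor1/\alpha\rfloor+1$ edges. It satisfies $m_\Lambda=o(1)$, and $m_\Lambda=\Omega(ap)$ by~\eqref{eq:np}. Thus
\begin{equation}\label{eq:ap}
ap=O(\rho_{s+1}).
\end{equation}

Next we fix the counts $y_\Lambda$, $\Lambda\in\cP$. Begin with no items present. Each random $r$-set relevant to these counts has at least two vertices in some $K_i$ and at most one further vertex in $W$. These $r$-sets consequently lie in distinct orbits, and each is relevant to only one $K_i$. So the counts of order one form a multinomial vector whose total is binomial with success probability $O(p)$. The count $y_{\Lambda_*}$ is an independent binomial variable with success probability $p$.

A binomial variable with success probability $\theta$ is within total variation distance $\theta$ of the Poisson variable with the same mean~\cite{BH}. As $p=o(1)$, the counts $y_\Lambda$ are jointly within distance $o(1)$ of independent Poisson variables. Since $|W|=O(\sqrt n)$ and $ap=o(1)$, their means lie between $m_\Lambda-o(\sqrt{m_\Lambda})$ and $m_\Lambda$. A Poisson variable is at most its mean with probability bounded below by an absolute constant. Together with Chebyshev's inequality, this shows that for a suitable $C_0$, with probability $\Omega(1)$,
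\[
m_\Lambda-C_0\sqrt{m_\Lambda}\le y_\Lambda\le m_\Lambda\qquad(\Lambda\in\cP).
\]
Adding a $\Lambda$-item raises $y_\Lambda$ by one and changes no other count. On this event we can therefore reach $y_\Lambda=\near{m_\Lambda}$ for every $\Lambda\in\cP$. No item is needed when $m_\Lambda=o(1)$.

At order one, $T(\Lambda)$ is a bounded linear combination of the differences $y_{\Lambda'}-m_{\Lambda'}$ of order one. So~\eqref{eq:rooted-target} follows from~\eqref{eq:m-integrality}. For $\Lambda_*$, we have $|T(\Lambda_*)|\le1/2=O(apn)$, which suffices by~\eqref{eq:ap}.

Now let $\Lambda\ne\Lambda_*$ have order $j\ge2$, and fix $i$. There are $O(n^{j-1})$ placements that use a vertex of a nontrivial translate of $K_i$. An edge of the placement through that vertex belongs to no state, and so has $\E|X_e|\le2p$. These placements contribute $O(pn^{j-1})$ to $\E\max_Q|T_i(\Lambda)|$.

The edges of the remaining placements meet $K_i$ and none of its other translates. Hence distinct such edges lie in distinct orbits. Group the placements by their set $A$ of edges inside $W$, and suppose that $A$ has $b$ edges and covers $j'$ vertices outside $K_i$. For fixed $A$, the sum of the products over the other edges has second moment $O(n^{j-j'}p^{|\Lambda|-b})$, by orthogonality. An edge of $A$ has $|X_e|\le1$ if it is a reserve edge, and $|X_e|=p$ otherwise. The sum over $A$ of the products of these bounds is $O(n^{j'/2}(ap)^{b/2})$ if $i=1$, by~\eqref{eq:reserve}, and is $O(n^{j'/2}p^b)$ if $i>1$. Summing over $i$ gives
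\[
\E\max_Q|T(\Lambda)|=O\Bigl(apn^{j-1}+n^{j/2}\bigl((ap)^{|\Lambda|/2}+ap^{|\Lambda|/2}\bigr)\Bigr).
\]
This is $O(apn^{j-1})$ if $|\Lambda|\ge2$. It is also $O(apn^{j-1})$ if $|\Lambda|=1$, because then $j\ge3$ and $np=\Omega(1)$. Markov's inequality and~\eqref{eq:ap} now give~\eqref{eq:rooted-target}, outside an event of arbitrarily small constant probability.
\end{proof}

\subsection{The switching construction}\label{subsec:construction}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Order $\cR$ lexicographically by $(e(J),v(J))$, breaking ties arbitrarily. In this order, choose
\[
t_J=\Bigl\lceil4+2C_1\sum_{J'\text{ before }J}t_{J'}\Bigr\rceil.
\]
Let $Q_0$ be the state with all gadgets off and no items. Let $\mathcal E_1$ be the event that
\[
\bigl|\Sout(J)+\Sin(J,Q_0)+t_J\sigma_J/2\bigr|\le\sigma_J\qquad(J\in\cR),
\]
and that $|\Sout(J)|\le\sigma_J$ for every connected rich type on $2r$ vertices. By~\eqref{eq:inside} and Lemma~\ref{lem:clt}, it has probability $\Omega(1)$.

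Let $\mathcal E_2$ be the event that the conclusion of Lemma~\ref{lem:cliques} holds, if we are in the clique case, and that the following bound holds for all $M\in\cM$ and $1\le j<r$. The number of pairs consisting of a planted copy of $M$ and an edge of $G$ with exactly $j$ vertices outside it is
\begin{equation}\label{eq:pendant}
O(a_Mpn^j).
\end{equation}
By Markov's inequality, the constant here can be chosen so that $\mathcal E_2$ has probability $\Omega(1)$. This event depends only on orbits of $r$-sets meeting $R$, so it is independent of $\mathcal E_1$. Fix $G$ satisfying $\mathcal E_1$, $\mathcal E_2$ and the conclusions of Lemma~\ref{lem:typical}. In the clique case, choose the items as in Lemma~\ref{lem:cliques}.

Start with all gadgets off and treat the types $J\in\cR$ in order. When we reach $J$, the earlier switches have changed $\Sin(J,Q)$ by at most $(t_J/2-2)\sigma_J$. By $\mathcal E_1$ and Lemma~\ref{lem:typical}(b),
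\[
-(t_J-\tfrac12)\sigma_J\le S(J,H_Q)\le-\tfrac12\sigma_J.
\]
By Lemmas~\ref{lem:gadgets}(i) and~\ref{lem:switch}, we can switch on $J$-gadgets to obtain $|S(J,H_Q)|\le1/2$, without changing any earlier statistic. The final hypergraph $H=H_Q$ thus has $|S(J,H)|\le1/2$ for all $J\in\cR$. It remains to verify~\eqref{eq:target}.

\smallskip\noindent\emph{Rich types in $\cF_{2r-1}$.}
Since $\sub(J,H)$ is an integer and $|S(J,H)|\le1/2$, identity~\eqref{eq:expansion} gives
\[
|S(J,H)|=\Bigl\|\mu_J+\sum_{J'\subsetneq J}b_{J',J}S(J',H)\Bigr\|
\le\|\mu_J\|+\sum_{J'\subsetneq J}|b_{J',J}|\,|S(J',H)|.
\]
Every $J'$ here is rich, so $|S(J,H)|=O(\rho_{v(J)})$ by induction.

\smallskip\noindent\emph{Other types in $\cF_{2r-1}$.}
If $J\in\cM$, then $\sub(J,H)=\near{\mu_J}$ by Lemma~\ref{lem:typical}(a), and the error is at most $\|\mu_J\|$. Otherwise $J$ properly contains some $M\in\cM$. Put $d=v(J)-v(M)$. There are three cases.

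If $a_M=0$, then $\sub(J,H)=0$ and $\mu_J=O(\mu_Mn^d)=O(\|\mu_M\|n^d)=O(\rho_{v(J)})$.

Suppose that $a_M\ge1$ and $M$ is not complete. Add an edge inside $V(M)$ to obtain a type $M^+$. As $\cM\ne\varnothing$, we have $\alpha>0$, so $\mu_{M^+}=\Theta(a_Mp)=o(1)$. Therefore $a_Mp=O(\|\mu_{M^+}\|)=O(\rho_{v(M)})$. Now $\mu_J=O(a_Mpn^d)$. Every copy of $J$ in $H$ contains a planted copy of $M$ and an edge of $G$ meeting it, so also $\sub(J,H)=O(a_Mpn^d)$ by~\eqref{eq:pendant}. Both quantities are $O(\rho_{v(J)})$.

If $a_M\ge1$ and $M$ is complete, then we are in the clique case and $M=K$. All copies of $K$ in $H$ are planted, so
\[
\sub(K,J)\bigl(\sub(J,H)-\mu_J\bigr)=Y_J-\mu_K\nu_J=(Y_J-a\nu_J)+(a-\mu_K)\nu_J.
\]
The first term is $O(\rho_{v(J)})$ by Lemma~\ref{lem:cliques}. The second is $O(\|\mu_K\|n^d)=O(\rho_{v(J)})$.

\smallskip\noindent\emph{Types with at least $2r$ vertices.}
The type $2\Er$ was handled in Section~\ref{subsec:types}. For any other type, Lemma~\ref{lem:typical}(c) gives $|S(J,H)|\le pn^{v(J)-r}\le2\rho_{v(J)}$, unless $\alpha=0$ and $v(J)=2r$. In that remaining case $J$ is connected and rich. Then Lemma~\ref{lem:typical}(b), the event $\mathcal E_1$ and~\eqref{eq:inside} give $S(J,H)=O(\sigma_J)=O(pn^r)$.

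All constants in these bounds depend only on $r$, as required.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The first assertion combines Theorems~\ref{thm:lower} and~\ref{thm:upper}. The terms of $\rho_k$ with $j>r$ are at most $n^{k-r-1}$, which gives~\eqref{eq:known} when $k\ge2r$ and $p(1-p)n\ge\varepsilon$.

For sharpness, let $n^{-5/4}\le p_0=o(1/n)$, and let $J$ be the two-edge type on $r+1$ vertices. Then $\mu_J=\frac12r(n-r)\binom nrp^2$. Let $p$ run through the multiples of $1/\binom nr$ in $[p_0,2p_0]$, so that $D_r(n,p)=0$. The value $\mu_J$ moves in steps $O(np_0)=o(1)$ across an interval whose length tends to infinity. Some such $p$ therefore has $\|\mu_J\|\ge1/3$. For this $p$, we get $D_{r+1}(n,p)=\Omega(1)$ and $u_k^{(r)}(n,p)=\Theta(n^{k-r-1})$. Since $pn\to0$, formula~\eqref{eq:known} fails. This proves~(i).

For $k<2r$, we have $\rho_k=0$ exactly when $D_j(n,p)=0$ for $r\le j\le k$. If $p$ is rational with denominator $b$, this holds whenever $k!\,b^{\binom kr}$ divides $n$. This proves~(ii).
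\end{proof}

\end{document}
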